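\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Zero-Field Cusp and Spin-Parity Laws for the Dipole Echo\\ in Glasses with Nuclear Quadrupole Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dipole echo of two-level systems coupled to a nuclear spin $J\ge1$ is averaged over a glass without expanding in the quadrupole coupling. For a continuous distribution of electric field gradients, a long-delay formula is derived that holds uniformly in the magnetic field $H$. The long-delay echo always has a strict, nonanalytic maximum at $H=0$. It falls off as $|H|^{2/J}$ for integer $J\ge2$, as $H^2\ln(1/|H|)$ for $J=1$, and by a jump for half-integer $J$. All coefficients are given. For integer $J\ge3$, including $^{10}$B, the rounding of the cusp at a finite delay is also found. In strong fields, integer spins add a Larmor oscillation of universal relative weight to the $1/H^2$ law, even when the quadrupole splitting is large.
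\end{abstract}

\maketitle

\section{Introduction}

The low-temperature dielectric response of a glass is governed by tunneling two-level systems (TLS's) \cite{AHVP}. Near $10$\,mK they remain coherent for microseconds, so that two microwave pulses with a delay $\tau$ produce a dipole echo at the time $2\tau$. In many nonmagnetic glasses this echo depends strongly on a magnetic field $H$. It has a central maximum, passes through a minimum, and then saturates above its zero-field value \cite{Ludwig02,Ludwig03}.

W\"urger, Fleischmann, and Enss \cite{WFE} traced the effect to nuclear quadrupole moments, and isotope experiments confirmed this \cite{Nagel}. Using axial field gradients and an approximate expression for the echo, they obtained a long-delay plateau, beats of Kramers doublets that depend on $H\tau$, and the strong-field law $1-C/H^2$. Ludwig \emph{et al.} \cite{Ludwig03} noted that a corresponding weak-field theory for integer spins was missing. The model was developed further by W\"urger \cite{Wurger} and Parshin \cite{Parshin}.

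Shumilin and Parshin \cite{SP} analyzed the echo to second order in the change of the gradient upon tunneling. They found Larmor oscillations when the quadrupole energy $E_Q$ is small compared with $\hbar/\tau$. For a sharply defined splitting they found that a maximum and a minimum alternate at $H=0$ as $\tau$ grows. The extensions to dipolar nuclear interactions and to three pulses \cite{ext} are also perturbative, and the glycerol molecule has been treated numerically \cite{Baz}.

Here we treat the regime $E_Q\tau\gg\hbar$ for every spin, any coupling strength, and gradients of arbitrary asymmetry. The general result is Eq.~(\ref{main}). Its principal consequences are the zero-field cusp (\ref{cusp}) and its finite-delay form (\ref{round}), which to our knowledge are new. We also obtain the exact form of the Kramers beats and correct the strong-field law for integer spins.

Four ingredients are borrowed. These are the trace formula of electron spin echo modulation \cite{Mims}, the doublet splitting of an asymmetric rotor \cite{Wang}, the volume element for field gradients \cite{Czjzek}, and the absence of first-order broadening of the overtone line, familiar from $^{14}$N spectroscopy \cite{overtone}.

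\section{Echo of two-level systems carrying a quadrupolar nucleus}

We put $\hbar=1$. Let a TLS have asymmetry $\Delta$, tunneling amplitude $\Delta_0$, and energy $E$, and write $u=\Delta/E$. It carries a nucleus with spin $J\ge1$ and Larmor frequency $\omega=\mu H/J$. We use $N=2J+1$ and $X=J(J+1)$. For a real symmetric traceless tensor $a$, let $Q(a)=a_{\alpha\beta}J_\alpha J_\beta$ and $|a|^2=a_{\alpha\beta}a_{\alpha\beta}$. The quadrupole tensors in the two wells are $w\pm v$.

The model is that of Ref.~\cite{SP}. The pulses are short, the nuclear levels are equally populated, and $E$ is so large that the nuclear coupling between the two TLS levels can be dropped. In the upper and lower levels the nucleus then evolves with
\begin{equation}
\begin{aligned}
{\cal H}_a&=\omega J_z+Q(a), & a&=w+uv,\\
{\cal H}_b&=\omega J_z+Q(b), & b&=w-uv .
\end{aligned}
\end{equation}
Put $U_{a,b}=\exp(-i{\cal H}_{a,b}\tau)$. The first pulse creates a TLS coherence whose nuclear part is the unit matrix. This becomes $U_aU_b^\dagger$ at time $\tau$. The second pulse exchanges the levels, giving $U_bU_aU_b^\dagger U_a^\dagger$ at time $2\tau$. Relative to a bare TLS, the echo is therefore \cite{Mims}
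\begin{equation}
\label{S}
\begin{split}
S&=\frac1N{\rm Re\,Tr}\,(U_aU_bU_a^\dagger U_b^\dagger)\\
&=\frac1N{\rm Re}\sum_{ijkl}e^{-i(E_i-E_j+E'_k-E'_l)\tau}\,
{\rm Tr}(P_iP'_kP_jP'_l).
\end{split}
\end{equation}
Here $E_i,P_i$ are the levels and eigenprojectors of ${\cal H}_a$, and primes refer to ${\cal H}_b$. The imaginary part cancels between $u$ and $-u$. Expansion of Eq.~(\ref{S}) to order $v^2$ gives the general formula of Ref.~\cite{SP}.

\emph{The glass average.} The measured amplitude is $A(\omega,\tau)=\langle S\rangle$. The standard measure $d\Delta\,d\Delta_0/\Delta_0$ and the echo factor $(\Delta_0/E)^4$ give the weight $\frac34(1-u^2)\,du$ on $[-1,1]$. We make one assumption about the glass:
\begin{quote}
The pair $(w,v)$ is independent of $u$ and has a continuous positive density that decays at least exponentially.
\end{quote}
This includes the Gaussian model \cite{Czjzek}, with any mean and any correlation between the wells short of a perfect one.

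At fixed $u\ne0$ the pair $(a,b)$ has a density with the same properties. The densities of $a$ alone and of $b$ alone are bounded by a decaying exponential uniformly in $u$. We take every limit at fixed $u$ and then integrate over $u$ by dominated convergence. Below, $C$ and $c$ without indices denote positive constants.

\emph{Zero-field levels.} In its principal axes,
\begin{equation}
Q(a)=q\,[3J_{z'}^2-X+\eta(J_{x'}^2-J_{y'}^2)],\quad 0\le\eta\le1 .
\end{equation}
The Vandermonde factor of the three principal values gives \cite{Czjzek}
\begin{equation}
\label{meas}
da\propto q^4\,\eta\,(9-\eta^2)\,dq\,d\eta\,dR ,
\end{equation}
where $R$ is the orientation of the axes. Let $\theta$ be the angle between $z'$ and the field, and $\varphi$ the angle of rotation about $z'$.

Let $q\ne0$ and $\eta>0$. Choose any principal axis for quantization. In each eigenspace of the rotation by $\pi$ about this axis, $Q(a)$ is tridiagonal with nonzero off-diagonal entries. Its spectrum in that eigenspace is thus simple.

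For half-integer $J$ it follows that every level is exactly a Kramers doublet. This also holds at $\eta=0$. For integer $J$ the three rotations commute and their product is unity. Any two of their joint eigenvectors therefore have the same eigenvalue for at least one rotation. Hence, for integer $J$ and $\eta>0$, all levels are simple.

For integer $J$ and $\eta\to0$, the states $|\pm m\rangle$ are first connected in order $m$, along a unique path. Their splitting is a nonzero multiple of $q\eta^m$ to leading order \cite{Wang}. For the \emph{outer doublet} $m=J$, the product of matrix elements is $(q\eta/2)^J(2J)!$ and the denominators are $12qk(J-k)$, $k=1,\dots,J-1$. Its splitting is therefore
\begin{equation}
\label{wang}
\gamma_J|q|\eta^J[1+o(1)],\qquad
\gamma_J=\frac{24\,(2J)!}{24^J[(J-1)!]^2}.
\end{equation}
Thus $\gamma_1=2$, $\gamma_2=1$, and $\gamma_3=5/16$. By compactness, the smallest gap $d_a$ of $Q(a)$ satisfies
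\begin{equation}
\label{gap}
d_a\ge c|q|\eta^J\qquad(0<\eta\le1).
\end{equation}

At $\eta=0$ and for any $J$, a weak field splits the doublet $\pm m$ by $2g|\omega|$, where
\begin{equation}
\label{axial}
g=\begin{cases} m|\cos\theta|, & m\ge1,\\[2pt]
\frac12[\cos^2\theta+(J+\frac12)^2\sin^2\theta]^{1/2}, & m=\frac12 .
\end{cases}
\end{equation}

For half-integer $J$ and general $a$, let $P_i$ project on a zero-field doublet. The operator $M_i=P_iJ_zP_i$ is odd under time reversal, so its eigenvalues are $\pm g_i$. Call its eigenvectors $|i\pm\rangle$. The function $g_i^2$ is analytic on the connected set $a\neq0$, and it is nonconstant by Eq.~(\ref{axial}). Hence $g_i$ and $\nabla g_i$ are nonzero almost everywhere.

The operator $P_iP'_kP_i$ is even under time reversal, so it equals $p_{ik}P_i$ for a number $p_{ik}\ge0$. We may then define an angle $\chi_{ik}$ by
\[
|\langle i{+}|k{+}\rangle|^2=p_{ik}\cos^2(\chi_{ik}/2).
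\]

\emph{The general formula.} As $\tau\to\infty$,
\begin{equation}
\label{main}
A(\omega,\tau)=L(\omega)+K(\omega\tau)+o(1)
\end{equation}
\emph{uniformly in all real $\omega$}. The first term is the plateau \cite{WFE}
\begin{equation}
L(\omega)=\frac1N\Big\langle\sum_{ik}|\langle i|k\rangle|^4\Big\rangle ,
\end{equation}
formed from the eigenvectors of ${\cal H}_a$ and ${\cal H}_b$, with $L(0)$ defined by continuity. For integer $J$ the second term is zero. For half-integer $J$,
\begin{multline}
\label{K}
K(x)=\frac1N\Big\langle\sum_{ik}p_{ik}^2\sin^2\chi_{ik}\\
\times\big[1-4\sin^2(g_ix)\sin^2(g'_kx)\big]\Big\rangle ,
\end{multline}
where the sum runs over doublets.

The proof uses a form of the Riemann--Lebesgue lemma.

\emph{Dephasing lemma.} Let real functions $\psi_n$ converge to $\psi$ with two derivatives, locally uniformly on an open set of full measure. Suppose $\nabla\psi\ne0$ almost everywhere, $f_n\to f$ in $L^1$, and $t_n\to\infty$. Then $\int f_ne^{it_n\psi_n}\to0$.

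To see this, approximate $f$ in $L^1$ by a smooth function with compact support in the set where $\nabla\psi\ne0$. One integration by parts bounds the resulting integral by $C/t_n$.

Now take any sequences $\tau_n\to\infty$ and $\omega_n$. Passing to a subsequence, we may assume $\omega_n\to\omega_*$ and $\omega_n\tau_n\to x$, with infinite limits allowed. The terms of Eq.~(\ref{S}) with $i=j$ and $k=l$ give $L$. We must show that the other terms tend to $K(x)$. The lemma gives $K(\pm\infty)=0$.

(i) Let $0<|\omega_*|<\infty$. The spectrum is simple for almost all $a$, because the discriminant is a polynomial that is nonzero at $a=0$. Suppose that a level difference equals a constant $\epsilon\neq0$ on an open set. Then the polynomial $\prod_{i\ne j}(E_i-E_j-\epsilon)$ vanishes for all $a$.

Take $\eta=0$ and $q\to\infty$. Each difference either diverges or tends to $\pm2g\omega_*$, with $g$ from Eq.~(\ref{axial}). For generic $\theta$ none of these limits is $\epsilon$, which is a contradiction. By analyticity each difference has a nonzero gradient almost everywhere. The lemma thus removes all the other terms.

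(ii) Let $|\omega_*|=\infty$. Both eigenbases tend to that of $J_z$, so the traces in the other terms tend to zero.

(iii) Let $\omega_*=0$. A nonzero gap of $Q(a)$ is homogeneous of degree one in $a$, so its radial derivative is nonzero. The lemma removes every term containing such a gap. This settles the case of integer $J$.

For half-integer $J$, the differences inside doublets remain. They equal $2g_i\omega+O(\omega^2)$ and are locally analytic where $g_i\neq0$ \cite{Kato}. If $x$ is infinite, the lemma removes these terms too, with $t_n=|\omega_n|\tau_n$. If $x$ is finite, then
\[
U_a=\sum_ie^{-iE_i\tau}P_i\,e^{-ixM_i}+o(1),
\]
with zero-field $E_i$ and $P_i$. The map $P_iP'_k$ between two doublets is $\sqrt{p_{ik}}$ times a unitary map. Each pair of doublets therefore contributes $p_{ik}^2/N$ times the trace of the commutator $UU'U^\dagger U'^\dagger$ of two spin-$\frac12$ rotations whose axes make the angle $\chi_{ik}$. This trace is
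\begin{equation}
\label{su2}
2\,[1-2\sin^2\chi_{ik}\sin^2(g_ix)\sin^2(g'_kx)] .
\end{equation}
The same pair contributes $(2p_{ik}^2/N)(1-\frac12\sin^2\chi_{ik})$ to $L(0)$. The difference is Eq.~(\ref{K}), and Eq.~(\ref{main}) is proved.

\section{Strong and weak magnetic fields}

\subsection{Strong fields}

In this subsection only, we assume that the glass is isotropic. Put $a_1=a_{xz}+ia_{yz}$ and $a_2=\frac12(a_{xx}-a_{yy})+ia_{xy}$, and likewise for $b$ and $v$. Let $\omega$ and $\tau$ tend to infinity in any manner. For half-integer $J$,
\begin{equation}
\label{CJ}
\omega^2(1-A)\to C_J=\tfrac2{75}X(4X-3)\langle|v|^2\rangle .
\end{equation}
For integer $J$,
\begin{multline}
\label{over}
\omega^2(1-A)=C_J+o(1)\\
+\frac{X^2}{N}\Big\langle u^2|v_2|^2\big[4\sin^2\!\alpha_a\,\sin^2\!\alpha_b-1\big]\Big\rangle ,
\end{multline}
where $\alpha_a=\omega\tau+\kappa_a\tau/2\omega$ and
\[
\kappa_a=(9-4X)|a_1|^2+(2X-3)|a_2|^2 .
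\]

To derive this, put $\delta=(|a|+|b|)/\omega$ and $V=Q(v)$. The matrix connecting the two eigenbases is $1+Z+O(\delta^2)$. Here $Z$ is anti-Hermitian and off-diagonal, with $|Z_{mn}|=2|uV_{mn}/\omega(m-n)|$. Insert this in the identity
\[
1-S=\frac1{2N}\,\big\|[U_a,U_b]\big\|_{\rm HS}^2
\]
and keep the exact eigenvalues. The result is
\begin{multline}
\label{strong}
1-S=\frac{64u^2}{N\omega^2}\sum_{m>n}\frac{|V_{mn}|^2}{(m-n)^2}\\
\times\sin^2\frac{\varepsilon_{mn}\tau}2\,\sin^2\frac{\varepsilon'_{mn}\tau}2+O(\delta^3),
\end{multline}
with $\varepsilon_{mn}=E_m-E_n$. The remainder is uniform in $\tau$, since $\tau$ enters only through diagonal unitary matrices. Its average is $O(\omega^{-3})$.

The nonzero off-diagonal elements are given by
\begin{align*}
|V_{m+1,m}|^2&=\tfrac14|v_1|^2(2m+1)^2x_m,\\
|V_{m+2,m}|^2&=\tfrac14|v_2|^2x_mx_{m+1},
\end{align*}
where $x_m=X-m(m+1)$. Their sums over $m$ are $NX(4X-3)/30$ times $|v_1|^2$ and $|v_2|^2$, respectively.

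We have $\varepsilon_{mn}-(m-n)\omega\to\frac32a_{zz}(m^2-n^2)$. If $m\ne-n$, the lemma applies to $\varepsilon$, $\varepsilon'$, and $\varepsilon\pm\varepsilon'$. It replaces the product of squared sines by $\frac14$. Making this replacement in all terms gives $C_J$, since $\langle u^2\rangle=\frac15$ and $\langle|v_{1,2}|^2\rangle=\frac15\langle|v|^2\rangle$.

Only two pairs have $m=-n$ and $m-n\le2$. The pair $\pm\frac12$ has $V_{mn}=0$, which proves Eq.~(\ref{CJ}). The pair $\pm1$ has $|V_{mn}|^2=\frac14X^2|v_2|^2$. Second-order perturbation theory gives its splitting,
\[
\varepsilon_{1,-1}=2\omega+\kappa_a/\omega+O(\omega^{-2}).
\]
Along sequences with bounded $\tau/\omega$, the last term does not affect the phase, and Eq.~(\ref{over}) follows. If $\tau/\omega\to\infty$, apply the lemma with $t_n=\tau/\omega$ to $\kappa_a$, $\kappa_b$, and $\kappa_a\pm\kappa_b$. It removes the oscillating part from both Eq.~(\ref{strong}) and Eq.~(\ref{over}). This completes the derivation.

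In the range $1/E_Q\ll\tau\ll\omega/E_Q^2$, Eq.~(\ref{over}) becomes
\begin{equation}
\label{ring}
\begin{gathered}
1-A\simeq\frac{C_J}{\omega^2}\,\big[1-r_J+4r_J\sin^4\omega\tau\big],\\
r_J=\frac{3J(J+1)}{2(2J-1)(2J+1)(2J+3)} .
\end{gathered}
\end{equation}
Thus $r_1=1/5$ and $r_3=2/35$, whatever the distribution of gradients. At long delay the smooth law $1-C/H^2$ of Refs.~\cite{WFE,SP} is correct for half-integer spins. For integer spins it misses an oscillation of the same order in $1/H$.

This bears on the borosilicate glass BK7. In Ref.~\cite{SP} its oscillations were assigned to $^{10}$B ($J=3$), on the assumption that $E_Q\tau\ll1$ for this isotope but possibly not for $^{11}$B ($J=3/2$). However, the quadrupole moment of $^{10}$B is about twice that of $^{11}$B \cite{Ludwig03}. At the same axial site its zero-field multiplet is about $1.8$ times wider. Equation (\ref{ring}) shows that spin parity singles out $^{10}$B in strong fields without that assumption.

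\subsection{Weak fields, half-integer spin}

Here the weak-field behavior is contained in Eq.~(\ref{K}). We first show that $K(0)>0$. Take $a$ and $b$ axial, with axes at an angle $0<\beta<\pi$ and neither axis perpendicular to the field. The overlaps between their states $|\pm J\rangle$ have moduli $\cos^{2J}(\beta/2)$ and $\sin^{2J}(\beta/2)$. Both are nonzero, so $p^2\sin^2\chi>0$ for this pair of doublets. By continuity this holds on a set of positive probability.

The functions $g_i$ are analytic and nonconstant almost everywhere, so $K(x)<K(0)$ for every $x\ne0$. The central maximum is quartic:
\begin{equation}
K(0)-K(x)\simeq\frac{4x^4}N\Big\langle\sum_{ik}p_{ik}^2\sin^2\chi_{ik}\,g_i^2g_k'^2\Big\rangle .
\end{equation}
At infinite delay it becomes a jump of height $K(0)$. By Eq.~(\ref{su2}), the jump is at most half of the zero-field echo.

Equation (\ref{K}) is the exact form of the beats found in Ref.~\cite{WFE}. In Ref.~\cite{SP} the Kramers pairs were regarded as unimportant in weak fields, because their matrix elements vanish at $H=0$. Their splittings vanish as well, and we see that they can be neglected only for $|\omega|\tau\ll1$.

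\subsection{Weak fields, integer spin}

Integer spins have no Kramers doublets, but rare, nearly axial sites play a similar role. By Eq.~(\ref{meas}), the probability that $a$ has $\eta<\eta_0$ is $\Lambda\eta_0^2[1+o(1)]$ with $\Lambda>0$. Let $\langle\cdots\rangle_0$ be the average conditioned on this event, in the limit $\eta_0\to0$. Since the density is continuous, $\varphi$ is uniform and independent of the other variables in this limit.

Let $|\pm J\rangle$ be quantized along the axis of $a$, and let $|k\rangle$ be the eigenvectors of $Q(b)$. Define
\[
p_k=|\langle J|k\rangle|^2+|\langle-J|k\rangle|^2,\qquad Y=\sum_kp_k^2 .
\]
Since $\sum_kp_k=2$ and $p_k\le1$, we have $4/N\le Y\le2$.

The main result is that, as $\omega\to0$,
\begin{equation}
\label{cusp}
\begin{gathered}
L(0)-L(\omega)=c_J\,h(\omega)\,[1+o(1)],\\
h(\omega)=\begin{cases}|\omega|^{2/J}, & J\ge2,\\ \omega^2\ln(E_Q/|\omega|), & J=1 .\end{cases}
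\end{gathered}
\end{equation}
The coefficients are strictly positive:
\begin{align}
\label{cJ}
c_J&=\frac{\Lambda}{2N}\,\frac{\pi/J}{\sin(\pi/J)}
\Big\langle Y\Big|\frac{2J\cos\theta}{\gamma_Jq}\Big|^{2/J}\Big\rangle_0,\quad J\ge2,\\
\label{c1}
c_1&=\frac\Lambda3\Big\langle\frac{Y\cos^2\theta}{q^2}\Big\rangle_0 .
\end{align}
The exponent has a simple origin. The field mixes the outer doublet when $\eta^J\lesssim|\omega/q|$, and the fraction of such sites scales as $|\omega|^{2/J}$. The proof has three steps.

\emph{Step 1: separating the two TLS levels.} Put ${\cal P}_a(\omega)=\sum_iP_i\otimes P_i$ and
\[
G(\omega,\omega')={\rm Tr}\,[{\cal P}_a(\omega){\cal P}_b(\omega')] ,
\]
so that $L=\langle G(\omega,\omega)\rangle/N$. Define $\lambda_a=\min(1,|\omega|/d_a)$.

Write each $P_i$ as an integral of the resolvent over a circle of radius $d_a/2$ \cite{Kato}. This shows that ${\cal P}_a$ is holomorphic for $|\omega|\le d_a/4J$ and is bounded there by a constant depending only on $J$. Hence $\|{\cal P}_a(\omega)-{\cal P}_a(0)\|\le C\lambda_a$. By time reversal, $G(\omega,0)$ is even in $\omega$. Therefore
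\begin{gather}
\label{b1}
|G(\omega,0)-G(0,0)|\le C\lambda_a^2,\\
\label{b2}
|G(\omega,\omega)-G(\omega,0)-G(0,\omega)+G(0,0)|\le C\lambda_a\lambda_b .
\end{gather}

Equations (\ref{meas}) and (\ref{gap}) give
\[
\int e^{-c|a|}\lambda_a^2\,da=O(h).
\]
Thus $\langle G(\omega,\omega)-G(0,0)\rangle=O(h)$ uniformly in $u$, which justifies the final integration over $u$. The same equations give
\begin{equation}
\label{lam}
\int e^{-c|a|}\lambda_a\,da=
\begin{cases}
O(|\omega|), & J=1,\\
O(|\omega\ln|\omega||), & J=2,\\
O(|\omega|^{2/J}), & J\ge3 .
\end{cases}
\end{equation}
At fixed $u$, the joint density is at most $Ce^{-c|a|}e^{-c|b|}$. The average of (\ref{b2}) is then bounded by a constant times the square of (\ref{lam}), which is $o(h)$.

It remains to average $G(\omega,0)-G(0,0)$. The term with $a$ and $b$ exchanged gives the same result, by the symmetry $u\to-u$.

\emph{Step 2: the nearly axial limit.} Fix $q$, $R$, and $b$, put $\omega=t\eta^J$, and let $\eta\to0$. Each level outside the outer doublet is at a distance of at least $c|q|\eta^{J-1}\gg|\omega|$ from all other levels. Its eigenvector therefore has the same limit as at zero field.

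The outer doublet is at a distance of order $|q|$ from the rest. The operators $J_{x'}$ and $J_{y'}$ have no matrix elements within the pair $|\pm J\rangle$. By Eq.~(\ref{wang}), the Hamiltonian of this doublet, measured from its mean zero-field energy $\bar E$, is
\begin{equation}
\label{eff}
\tfrac12\eta^J\big[\gamma_J|q|\,\sigma_\varphi+2Jt\cos\theta\,\sigma_z+o(1)\big].
\end{equation}
Here $\sigma_\varphi$ is a Pauli matrix along an equatorial direction. This direction turns through $2J\varphi$ as $\varphi$ varies, so it is uniformly distributed. Let $\pm{\bf e}$ be the Bloch vectors of the limiting eigenstates of (\ref{eff}).

For almost all $b$ the level $k$ is simple, so $|k\rangle$ can be chosen invariant under time reversal. Then $|\langle J|k\rangle|=|\langle-J|k\rangle|$. The Bloch vector ${\bf n}_k$ of its projection on the doublet thus lies \emph{on the equator}. This fact fixes the sign of the effect.

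The doublet contributes $\frac12p_k^2[1+({\bf e}\cdot{\bf n}_k)^2]$ to $G$. The average of $({\bf e}\cdot{\bf n}_k)^2$ over $\varphi$ is $\frac12(1-e_z^2)$. Hence the $\varphi$-average of $G(\omega,0)-G(0,0)$ tends to
\begin{equation}
\label{local}
-\frac Y4\,e_z^2=-\frac Y4\,\frac{(2Jt\cos\theta)^2}{\gamma_J^2q^2+(2Jt\cos\theta)^2}.
\end{equation}

\emph{Step 3: integration.} For $J\ge2$, substitute $\eta=|\omega|^{1/J}y$. By Eqs.~(\ref{gap}) and (\ref{b1}), the integrand is bounded by $C\min(1,q^{-2}y^{-2J})$. This is integrable with the weight $y\,dy\,q^4e^{-c|q|}dq$, so we may pass to the limit (\ref{local}) under the integral. The probability element is $2\Lambda|\omega|^{2/J}y\,dy$, and
\[
\int_0^\infty\frac{2y\,dy}{1+(y/y_0)^{2J}}=y_0^2\,\frac{\pi/J}{\sin(\pi/J)},
\]
where $y_0=|2J\cos\theta/\gamma_Jq|^{1/J}$. Multiplying by $2/N$ gives Eq.~(\ref{cJ}).

For $J=1$ we have $d_a=2|q|\eta$. Where $d_a>8|\omega|$, Cauchy's estimates give
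\[
G(\omega,0)-G(0,0)=\omega^2G_2+O(\omega^4/d_a^4),
\]
with $|G_2|\le C/d_a^2$. The remainder and the region $d_a\le8|\omega|$ each contribute $O(\omega^2)$.

The functions $G(t\eta,0)$ are holomorphic and uniformly bounded for $|t|<|q|/2$, and they converge for real $t$. By Vitali's theorem their Taylor coefficients converge. Equation (\ref{local}) then shows that the $\varphi$-average of $\eta^2G_2$ tends to $-Y\cos^2\theta/4q^2$. Integrating with $2\Lambda\,d\eta/\eta$ down to $\eta=4|\omega/q|$ produces the logarithm. Multiplying by $2/N$ gives Eq.~(\ref{c1}), and Eq.~(\ref{cusp}) is proved.

The cusp is nonperturbative. Since $Y\ge4/N$, its coefficient stays finite when $v$ is scaled to zero, whereas the field-dependent term of Ref.~\cite{SP} is proportional to $v^2$. Only the range of fields occupied by the cusp shrinks with $v$.

\subsection{Rounding of the cusp at a finite delay}

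Let $J\ge3$ be an integer, and put $\nu=2/J$. For every fixed $x$,
\begin{multline}
\label{round}
\lim_{\tau\to\infty}\tau^{\nu}\big[A(0,\tau)-A(x/\tau,\tau)\big]\\
=\Phi(x)\equiv\frac\Lambda N\Big\langle\frac{Y\,F(2Jx\cos\theta)}{(\gamma_J|q|)^{\nu}}\Big\rangle_0 .
\end{multline}
Here, with $\Omega^2=\xi^2+\zeta^2$,
\[
F(\zeta)=\nu\!\int_0^\infty\!\frac{d\xi}{\xi^{1-\nu}}
\Big[\Big(1+\frac{\zeta^2}{\Omega^2}\Big)\sin^2\frac\Omega2-\sin^2\frac\xi2\Big].
\]

A simple level has no linear Zeeman shift. For $|\omega|<d_a/8J$ its phase therefore changes by $O(\omega^2\tau/d_a)$ and its projector by $O(\omega/d_a)$. Thus, for all $a$,
\[
\|U_a(\omega)-U_a(0)\|\le C(1+|x|)\lambda_a .
\]
By Eq.~(\ref{lam}), the change of $\langle S\rangle$ is $O(\tau^{-\nu})$ uniformly in $u$. At fixed $u$, the terms in which both $U_a$ and $U_b$ change contribute $O(\tau^{-2\nu})$. As before, we may apply the field to ${\cal H}_a$ alone and double the result. Then
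\[
S=\frac1N{\rm Re}\sum_{kl}e^{-i(E'_k-E'_l)\tau}|\langle l|U_a|k\rangle|^2 .
\]

Substitute $\eta=\tau^{-1/J}y$. The change of each term is at most $C(x)\min(1,|q|^{-1}y^{-J})$. This is integrable against $y\,dy$ because $J\ge3$, so we may take the limit at fixed $y$. The terms with $k\ne l$ vanish upon integration over $b$, by the lemma.

For $k=l$, write $\langle k|U_a|k\rangle=T+T'$, where $T$ is the part due to the outer doublet. The field changes the projectors and phases in $T'$ by $O(\omega/|q|\eta^{J-1})=o(1)$. The change of the cross term between $T$ and $T'$ carries the phases $(\bar E-E_i)\tau$. These are linear in $q$, with $(\bar E-E_i)/q\to3(J^2-m^2)\ne0$. The lemma removes them upon integration over $q$.

Only $|T|^2$ remains. By Eq.~(\ref{eff}),
\[
|T|^2\to p_k^2\big\{1-[1-({\bf e}\cdot{\bf n}_k)^2]\sin^2(\Omega/2)\big\},
\]
with $\xi=\gamma_J|q|y^J$ and $\zeta=2Jx\cos\theta$. The $\varphi$-average of the square bracket is $\frac12(1+\zeta^2/\Omega^2)$. Subtracting the zero-field value and using $2y\,dy=\nu(\gamma_J|q|)^{-\nu}\xi^{\nu-1}d\xi$ gives Eq.~(\ref{round}).

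For small $\zeta$,
\[
F(\zeta)\simeq\frac{(4-\nu)\,\Gamma(1+\nu)\cos(\pi\nu/2)}{4(1-\nu)(2-\nu)}\,\zeta^2 ,
\]
so the rounded top is a parabolic maximum. For large $\zeta$, write twice the bracket in $F$ as
\[
\zeta^2/\Omega^2+\cos\xi-(1+\zeta^2/\Omega^2)\cos\Omega .
\]
The second term integrates to a constant. The third gives $o(|\zeta|^\nu)$, as is seen by rescaling $\xi$ by $|\zeta|$, applying the lemma on a finite range, and integrating the tail by parts. The first term then yields $\Phi(x)\simeq c_J|x|^\nu$. This matches Eq.~(\ref{cusp}), including the coefficient.

For $^{10}$B we thus predict a central peak of width $\sim1/\tau$, with wings $\propto|H|^{2/3}$. At fixed $H\tau$ its depth scales as $\tau^{-2/3}$. The Kramers peak of $^{11}$B also has width $\sim1/\tau$, but its depth is independent of $\tau$. Isotopic substitution could separate the two.

In summary, for every $J\ge1$ the long-delay echo has a strict local maximum at $H=0$ and tends to unity in strong fields. Its field dependence is therefore necessarily nonmonotonic, as observed in multicomponent glasses \cite{Ludwig03}. The alternation of maxima and minima described in Ref.~\cite{SP} belongs to delays at which the quadrupole beats have not yet dephased.

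The conclusion extends to a TLS with several nuclei having independent gradients. At fixed $u$ the trace in Eq.~(\ref{S}) factorizes \cite{Mims}. Each plateau factor is at least $1/N$, and our bounds are uniform in $u$. The central maximum thus persists, and if all the spins are integer, the largest one sets the exponent.

These results are asymptotic, and no rate of convergence is claimed. We have not derived the finite-delay rounding for $J=1$ or $2$, and we have made no fit to data. Relaxation and dipolar interactions between nuclei lie outside the model.

\end{document}
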